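\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Null curves and the KdV hierarchy]
{Null curves and the KdV hierarchy:\\ a short proof from Lagrange's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Musso and Nicolodi proved that local motions of null curves in Minkowski
3-space correspond to solutions of $\kappa_t=-\frac14\cD D^{-1}\cD p$, where
$\cD$ is the Lenard operator, and that these equations include the KdV
hierarchy. We give a short proof that assumes only the basic theory of linear
ordinary differential equations. The tangent of a null curve is annihilated by
$\cD$, and the velocity of a local motion is, up to a tangential term, the
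boundary term in Lagrange's identity for $\cD$. The curvature equation follows
in a few lines. The same lines, together with a rigidity argument, give the
converse.
\end{abstract}

\maketitle

\section{The theorems and their known proofs}

All maps are smooth. The variables $s$ and $t$ range over open intervals $I$
and $J\ni0$, which may be all of $\R$. A prime, or $D$, denotes $\partial_s$.

A \emph{null curve} is a map $\gamma:I\to\R^{2,1}$ whose tangent $T=\gamma'$ is
future-directed and satisfies the first two of the equations
\begin{equation}\label{def}
 \ip TT=0,\qquad \ip{T'}{T'}=1,\qquad \ip{T''}{T''}=4\kappa .
\end{equation}
Thus $s$ is the pseudo-arc parameter. The third equation defines the
\emph{curvature} $\kappa$. The Frenet frame is $T$, $N=T'$,
$B=T''+2\kappa T$, and the Lenard operator is
\[
 \cD=D^3+4\kappa D+2\kappa' .
\]

A \emph{differential polynomial} is a polynomial in $\kappa,\kappa',\dots$, and
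a \emph{total derivative} is the derivative of one. We write $D^{-1}$ for the
primitive without constant term. A differential polynomial $p$ is
\emph{admissible} if $\kappa'p$ is a total derivative. Since
\begin{equation}\label{adm}
 \cD p=(p''+4\kappa p)'-2\kappa'p,
\end{equation}
this is the same as asking that $\cD p$ be a total derivative. The \emph{local
vector field} of an admissible $p$ is
\begin{equation}\label{field}
 V=\bigl(\tfrac12p''+D^{-1}(\kappa'p)\bigr)T-p'N+pB .
\end{equation}
A \emph{$p$-motion} is a family $\Gamma(s,t)$ of null curves with
$\Gamma_t=V$. These are the definitions of Musso and Nicolodi \cite{MN}, who
write $\mathfrak p_3$ for $p$. Their main results are the following.

\begin{theorem}[{\cite[Theorem 1]{MN}}]\label{main}
Let $p$ be admissible.
\begin{enumerate}
\item[(a)] The curvature of every $p$-motion satisfies
\begin{equation}\label{evol}
 \kappa_t=-\tfrac14\,\cD D^{-1}\cD p .
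\end{equation}
\item[(b)] Let $\kappa$ solve \eqref{evol} on $I\times J$, and let $\gamma$ be
a null curve with curvature $\kappa(\cdot,0)$. Then there is exactly one
$p$-motion $\Gamma$ on $I\times J$ with curvature $\kappa$ and
$\Gamma(\cdot,0)=\gamma$.
\end{enumerate}
\end{theorem}

Uniqueness is among motions with the given curvature, which is also what is
proved in \cite{MN}. No growth or periodicity is assumed.

The \emph{KdV hierarchy} consists of the equations $\kappa_t=-g_n'$, where
$g_0=\frac12$ and $g_{n+1}=D^{-1}\cD g_n$. That these differential polynomials
exist is classical, and is reproved below.

\begin{theorem}[{\cite[Theorem 2]{MN}}]\label{kdv}
For each $n\ge2$ the polynomial $p=4g_{n-2}$ is admissible, and its curvature
equation \eqref{evol} is $\kappa_t=-g_n'$.
\end{theorem}

\subsection*{Known proofs}
The proof in \cite{MN} lifts the motion to the Poincar\'e group and writes out
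a $4\times4$ Maurer--Cartan equation. This gives six scalar equations. After
three auxiliary functions are eliminated, the two factors $\cD$ are recognized
in the result. The converse uses the Cartan--Darboux theorem.
Theorem~\ref{kdv} uses two quoted results: each $g_n$ is a variational
derivative, and $\kappa'$ times a variational derivative is a total derivative.

Del Amor, Gim\'enez and Lucas study these flows in \cite{AGL1} and extend them
to dimension four in \cite{AGL2}. Their method, as presented in
\cite[\S3]{AGL2}, computes the variation of each frame vector in turn and
expands $V'$ and $V''$ in the frame. To construct variations they return to the
matrix argument of \cite{MN}. The related treatments of G\"urses and Pekcan
\cite{GP}, and of Musso and P\'ampano in anti-de Sitter space \cite{MP}, also
rest on zero-curvature equations.

\subsection*{What is new}
The theorems are not new. The contribution is a proof with three
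simplifications.
\begin{enumerate}
\item The field \eqref{field} is recognized as the boundary term of Lagrange's
identity for $\cD$, plus a multiple of $T$. This gives $V'$ at once. There is
no system to solve and no evolution of the frame to compute.
\item The converse reuses the formula that proves the direct statement. There is
no compatibility condition to check, and no Cartan--Darboux or Frobenius
theorem.
\item Theorem~\ref{kdv}, including the existence of the $g_n$, follows from the
same identity, with no variational calculus.
\end{enumerate}
The complete proof is Section~\ref{proof}. The only result it assumes is
existence, uniqueness and smooth dependence on parameters for linear ODE.
Section~\ref{rest}, which that proof does not use, derives the other results of
\cite{MN} by the same means.

The ingredients have precedents. Lagrange's identity is classical, and for
$\kappa=0$ the field $Q(p,T)$ below is Weierstrass's integration-free formula
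for null curves. The recursion \eqref{GD} is that of Gelfand and Dickey
\cite{GD}. The analogue of \eqref{Vprime} appears in \cite{AGL2} as the outcome
of the frame computation, and its effect on the curvature parallels Pinkall's
formula for centro-affine curves \cite{P}. Lemma~\ref{rigid} is a version of
the Killing field principle of Langer and Singer \cite{LS}; see \cite{FGL} for
null curves.

\section{The proof}\label{proof}

Differentiating \eqref{def} in $s$ gives
\begin{equation}\label{gram}
\begin{aligned}
 \ip T{T'}&=0,&\qquad \ip{T'}{T''}&=0,&\qquad \ip T{T''}&=-1,\\
 \ip T{T'''}&=0,& \ip{T'}{T'''}&=-4\kappa,& \ip{T''}{T'''}&=2\kappa'.
\end{aligned}
\end{equation}
So $T,T',T''$ have Gram determinant $-1$ and form a basis, and $\cD T$ is
orthogonal to all three. Hence
\[
 \cD T=0 .
\]
Lagrange's identity for $\cD$, immediate from the product rule, is
\begin{equation}\label{lagrange}
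 Q(f,g)'=f\,\cD g+g\,\cD f,\qquad\text{where}\quad
 Q(f,g)=f''g-f'g'+fg''+4\kappa fg .
\end{equation}
We allow $g$ to be vector-valued. In particular, $Q(p,T)'=(\cD p)\,T$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Put $a=-\frac12D^{-1}\cD p$, so that \eqref{evol} reads $2\kappa_t=\cD a$. By
\eqref{adm} we have $a=D^{-1}(\kappa'p)-\frac12p''-2\kappa p$, so
\eqref{field} says
\begin{equation}\label{V}
 V=Q(p,T)+aT,\qquad \cD p+2a'=0 .
\end{equation}
By Lagrange's identity $V'=(\cD p+a')T+aT'$, that is,
\begin{equation}\label{Vprime}
 V'=aT'-a'T .
\end{equation}
Hence $V''=aT''-a''T$ and $V'''=aT'''+a'T''-a''T'-a'''T$. Now \eqref{def} and
\eqref{gram} give
\begin{equation}\label{key}
 \ip{V'}T=0,\qquad \ip{V''}{T'}=0,\qquad
 \ip{V'''}{T''}=2\kappa'a+4\kappa a'+a'''=\cD a .
\end{equation}
On the other hand, for any family $\Gamma$ of null curves, differentiating
\eqref{def} in $t$ gives
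\begin{equation}\label{any}
 \ip{\Gamma_t'}T=0,\qquad \ip{\Gamma_t''}{T'}=0,\qquad
 \ip{\Gamma_t'''}{T''}=2\kappa_t .
\end{equation}
So $\Gamma_t=V$ implies $2\kappa_t=\cD a$.
\end{proof}

For the converse we take any family with the right curvature and correct it by a
rigid motion. Call a linear map $A$ \emph{skew} if $\ip{Ax}y=-\ip x{Ay}$ for
all $x,y$.

\begin{lemma}\label{rigid}
Let $Z$ be a vector field along a null curve $\gamma$ with
$\ip{Z^{(i)}}{\gamma^{(i)}}=0$ for $i=1,2,3$. Then $Z=A\gamma+w$ for a constant
skew map $A$ and a constant vector $w$.
\end{lemma}

\begin{proof}
Define $A(s)$ by $A\gamma^{(i)}=Z^{(i)}$ for $i=1,2,3$, and put
$\sigma_{ij}=\ip{Z^{(i)}}{\gamma^{(j)}}+\ip{\gamma^{(i)}}{Z^{(j)}}$. By
hypothesis $\sigma_{11}=\sigma_{22}=\sigma_{33}=0$. Therefore
\[
 2\sigma_{12}=\sigma_{11}'=0,\qquad 2\sigma_{23}=\sigma_{22}'=0,\qquad
 \sigma_{13}=\sigma_{12}'-\sigma_{22}=0 .
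\]
So $A$ is skew, and hence so is $A'$. Differentiating $A\gamma^{(i)}=Z^{(i)}$
for $i=1,2$ gives $A'\gamma'=A'\gamma''=0$, so $A'$ has rank at most one. A
skew map has even rank, so $A'=0$. Finally, $(Z-A\gamma)'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We first recall the usual construction of curves from their curvature. Fix
$s_0\in I$. For each $t$ solve the linear Frenet system
\[
 X'=T,\qquad T'=N,\qquad N'=B-2\kappa T,\qquad B'=-2\kappa N,
\]
starting from the position and frame of $\gamma$ at $s_0$. The system preserves
the inner products $\ip NN=1$, $\ip TB=-1$ and the vanishing of the others. So
$X(s,t)$ is a family of null curves with curvature $\kappa$. Every null curve
satisfies its Frenet system, because the last equation is $\cD T=0$. By
uniqueness for ODE, $X(\cdot,0)=\gamma$. For the same reason, matching
positions and frames at $s_0$ shows that the families with curvature $\kappa$
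are exactly
\[
 \Gamma=R(t)X+c(t),
\]
where $R(t)$ is a Lorentz transformation preserving the time orientation.

Let $V$ be the field \eqref{field} along $X$. Since $2\kappa_t=\cD a$,
subtracting \eqref{any} for $X$ from \eqref{key} shows that Lemma~\ref{rigid}
applies to $V-X_t$ at each time. Thus
\[
 V-X_t=A(t)X+w(t),
\]
with $A(t)$ skew. Both $A$ and $w$ are smooth by their construction. The field
\eqref{field} along $\Gamma=RX+c$ is $RV$, and
\[
 \Gamma_t-RV=(R_t-RA)X+(c_t-Rw).
\]
The curve $X(\cdot,t)$ lies in no plane, since $X',X'',X'''$ form a basis. So
$\Gamma$ is a $p$-motion starting at $\gamma$ if and only if
\[
 R_t=RA,\qquad c_t=Rw,\qquad R(0)=\mathrm{Id},\qquad c(0)=0 .
\]
This linear system has exactly one solution on $J$. Since $A$ is skew, $R(t)$
stays in the identity component of the Lorentz group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kdv}]
Starting from $g_0=\frac12$, define differential polynomials without constant
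term by
\begin{equation}\label{GD}
 g_{n+1}=\sum_{i=0}^nQ(g_i,g_{n-i})-\sum_{i=1}^ng_i\,g_{n+1-i}\qquad(n\ge0).
\end{equation}
If $g_{j+1}'=\cD g_j$ for all $j<n$, then \eqref{lagrange} gives
\[
 g_{n+1}'=2\sum_{i=0}^ng_i\,\cD g_{n-i}-2\sum_{i=1}^ng_i\,g_{n+1-i}'
 =2g_0\,\cD g_n=\cD g_n .
\]
By induction, these are the polynomials of the hierarchy: $g_1=\kappa$,
$g_2=\kappa''+3\kappa^2$, and so on. For $p=4g_{n-2}$ we have
$\cD p=4g_{n-1}'$. So $p$ is admissible by \eqref{adm}, and \eqref{evol} reads
$\kappa_t=-\cD g_{n-1}=-g_n'$.
\end{proof}

This completes the proof of both theorems. The proof of Theorem~\ref{main} used
$p$ and $a$ only through \eqref{V}. It therefore applies unchanged to arbitrary
smooth functions $p(s,t)$, $a(s,t)$ with $\cD p+2a'=0$, the curvature equation
being $2\kappa_t=\cD a$.

\section{The other results of Musso and Nicolodi}\label{rest}

\subsection*{Tangent vectors}
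The next statement is Lemma~1 of \cite{MN}. It shows in particular that the
fields \eqref{field} are tangent to the space of null curves.

\begin{corollary}\label{tangent}
A field $V$ along a null curve $\gamma$ is the initial velocity of a family of
null curves if and only if it has the form \eqref{V} for some functions $p,a$.
\end{corollary}

\begin{proof}
Let $V$ be an initial velocity and put $p=-\ip VT$. By \eqref{any},
$\ip V{T'}=-p'$. So $V-Q(p,T)$ is orthogonal to $T$ and $T'$, and equals $aT$
for some function $a$. Then $V'=(\cD p+a')T+aT'$, and \eqref{any} gives
$0=\ip{V''}{T'}=\cD p+2a'$.

Conversely, given \eqref{V}, let $X$ be a family starting at $\gamma$ with
curvature $\kappa+\frac t2\cD a$. By \eqref{key}, \eqref{any} and
Lemma~\ref{rigid}, $V-X_t|_{t=0}=A\gamma+w$ with $A$ skew. The family
$e^{tA}X+tw$ has initial velocity $V$.
\end{proof}

\subsection*{Congruence curves}
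Let $I=\R$ and $p=2$, so that \eqref{evol} is the KdV equation
$\kappa_t+\kappa'''+6\kappa\kappa'=0$. A null curve $\gamma$ with curvature
$\kappa(s)$ is a \emph{congruence curve of speed $\lambda$} if it is the
initial curve of a $p$-motion of the form $R(t)\gamma(s-\lambda t)+c(t)$, that
is, of one with curvature $\kappa(s-\lambda t)$. The next statement is
Theorem~3 of \cite{MN}, where the Euler--Lagrange equation and the integration
are quoted from earlier work.

\begin{corollary}
The congruence curves of speed $\lambda$ are the critical points of
$\int(2\kappa+\lambda)\,ds$ for compactly supported variations through
arbitrarily parametrized null curves. They are integrable by quadratures.
\end{corollary}

\begin{proof}
Put $f=\kappa-\lambda/2$, so that $\cD f=\kappa'''+6\kappa\kappa'-\lambda\kappa'$.
By Theorem~\ref{main}, $\gamma$ is a congruence curve of speed $\lambda$ if and
only if $\cD f=0$.

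Take a variation supported inside $(s_0,s_1)$. Reparametrize its curves by
pseudo-arc, keeping the parameter near $s_0$. This changes the initial velocity
$V$ by a multiple of $T$, so it does not change $p=-\ip VT$. By
Corollary~\ref{tangent} the new velocity has the form \eqref{V}, and so
$2\kappa_t=\cD a$ at $t=0$. If $\ell(t)$ is the gain in pseudo-arc length, the
new family equals $\gamma(s)$ near $s_0$ and $\gamma(s-\ell(t))$ near $s_1$.
Thus $p=0$ near both ends, $a=0$ near $s_0$, and $a=-\ell_t(0)$ near $s_1$.
The first variation of $\int_{s_0}^{s_1+\ell}(2\kappa+\lambda)\,ds$ is
therefore
\[
 \int_{s_0}^{s_1}\cD a\,ds-\bigl[(2\kappa+\lambda)a\bigr]_{s_0}^{s_1}
 =\int_{s_0}^{s_1}2fa'\,ds=-\int_{s_0}^{s_1}f\,\cD p\,ds
 =\int_{s_0}^{s_1}p\,\cD f\,ds .
\]
Every compactly supported $p$ occurs. Indeed, $\gamma+t\,Q(p,T)$ has tangent
$(1+t\,\cD p)T$, so for small $t$ it is a null curve up to parametrization.
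Hence $\gamma$ is critical if and only if $\cD f=0$.

Now suppose $\cD f=0$. Integrating twice gives
$\kappa'^2=-2\kappa^3+\lambda\kappa^2+c_1\kappa+c_2$, which determines $\kappa$
by a quadrature. If $f\equiv0$, then $\kappa$ is constant and we replace $f$ by
$1$, which also solves $\cD f=0$. In either case $f$ is a nonzero solution of a
linear ODE, so its zeros are isolated. Since \eqref{Vprime} implies
\eqref{key}, Lemma~\ref{rigid} applies to any primitive of $fT'-f'T$. Hence
$fT'-f'T=AT$ for a constant $A$, determined by the data at one point. This says
$(T/f)'=f^{-1}A\,(T/f)$. On any interval where $f\ne0$, with base point $s_*$,
\[
 T(s)=\frac{f(s)}{f(s_*)}\,
 \exp\Bigl(A\int_{s_*}^s\frac{du}{f(u)}\Bigr)T(s_*),
\]
and one more quadrature gives $\gamma$.
\end{proof}

\subsection*{Similarity solutions}
A KdV motion \emph{evolves by similarities} if its curvature is $r^{-1}k(x)$,
where $x=s/\sqrt r$ and $r(t)>0$ is not constant. From here on, primes denote
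$d/dx$, and $\cD$ and $Q$ are formed with $k$. At a time when $r_t\ne0$, the
KdV equation reads
\[
 k'''+6kk'=\mu\,(2k+xk'),\qquad \mu=\tfrac12\sqrt r\,r_t\ne0 .
\]
Replacing $k(x)$ by $\beta^2k(\beta x)$ multiplies $\mu$ by $\beta^3$, so we may
take $\mu=-1$. The next statement is Theorem~4 of \cite{MN}. The substitution
in its proof is classical; see \cite{FA}.

\begin{corollary}
Locally, away from a discrete set, $k=v'-v^2$, where $v$ is a possibly complex
solution of the second Painlev\'e equation $v''-2v^3+xv+c=0$, with $c$ constant.
\end{corollary}

\begin{proof}
The equation for $k$ says $\cD f=0$, where $f=k+x/2$. By \eqref{lagrange},
$Q(f,f)=2ff''-f'^2+4kf^2$ is a constant, which we write as $-\nu^2$. If
$f\not\equiv0$, put $v=-(f'+\nu)/(2f)$ away from the isolated zeros of $f$.
Then
\[
 v'-v^2=\frac{f'^2-2ff''-\nu^2}{4f^2}=k .
\]
If $f\equiv0$, then $\nu=0$, and we take any local solution of $v'-v^2=k$. In
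both cases $f'+2vf+\nu=0$. Substituting $f=v'-v^2+x/2$ gives
$v''-2v^3+xv+\nu+\frac12=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL1}
J. del Amor, \'A. Gim\'enez and P. Lucas,
\emph{Hamiltonian structure for null curve evolution},
Nonlinearity \textbf{27} (2014), 2627--2641.

\bibitem{AGL2}
J. del Amor, \'A. Gim\'enez and P. Lucas,
\emph{Null curve evolution in four-dimensional pseudo-Euclidean spaces},
arXiv:1603.02820.

\bibitem{FGL}
A. Ferr\'andez, \'A. Gim\'enez and P. Lucas,
\emph{Geometrical particle models on 3D null curves},
Phys. Lett. B \textbf{543} (2002), 311--317; arXiv:hep-th/0205284.

\bibitem{FA}
A. S. Fokas and M. J. Ablowitz,
\emph{On a unified approach to transformations and elementary solutions of
Painlev\'e equations},
J. Math. Phys. \textbf{23} (1982), 2033--2042.

\bibitem{GD}
I. M. Gelfand and L. A. Dickey,
\emph{Asymptotic behaviour of the resolvent of Sturm--Liouville equations and
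the algebra of the Korteweg--de Vries equations},
Russian Math. Surveys \textbf{30} (1975), no.~5, 77--113.

\bibitem{GP}
M. G\"urses and A. Pekcan,
\emph{Moving null curves and integrability},
arXiv:2401.12841.

\bibitem{LS}
J. Langer and D. A. Singer,
\emph{Knotted elastic curves in $\R^3$},
J. London Math. Soc. (2) \textbf{30} (1984), 512--520.

\bibitem{MN}
E. Musso and L. Nicolodi,
\emph{Hamiltonian flows on null curves},
Nonlinearity \textbf{23} (2010), 2117--2129; arXiv:0911.4467.

\bibitem{MP}
E. Musso and \'A. P\'ampano,
\emph{Integrable flows on null curves in the anti-de Sitter 3-space},
Nonlinearity \textbf{37} (2024), no.~11; arXiv:2311.11137.

\bibitem{P}
U. Pinkall,
\emph{Hamiltonian flows on the space of star-shaped curves},
Results Math. \textbf{27} (1995), 328--332.

\end{thebibliography}

\end{document}
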